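# The Meshalkin–Hochberg–Hirsch and Beck–Zaslavsky bounds from one random list

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck and Zaslavsky proved an LYM inequality and a cardinality bound for families of weak set compositions whose components contain no long chain. The known proofs establish the inequality first and then deduce the cardinality bound by a separate optimization argument. We give a proof of a few lines that yields both at once and uses no lemma. The same proof gives the projective analogue. It also leads to the exact maximum for three parts, and to a complete list of the parameters for which each bound is attained.

## 1. The theorem and its known proofs

Let $S$ be an $n$-element set. A *composition* is a $p$-tuple $A=(A_1,\dots,A_p)$ of pairwise disjoint, possibly empty sets with union $S$. Its *shape* is $(|A_1|,\dots,|A_p|)$. The number of compositions of shape $a=(a_1,\dots,a_p)$ is
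$$N(a)=\binom{n}{a_1,\dots,a_p}.$$
For a family $\mathcal M$ of compositions, put $\mathcal M_k=\{A_k:A\in\mathcal M\}$. A family of sets is *$r$-chain-free* if every chain in it has at most $r$ members.

**Theorem 1** (Beck–Zaslavsky [2]). *Let $n\ge0$, $r\ge1$ and $p\ge2$. Suppose that $\mathcal M_k$ is $r$-chain-free for every $k<p$. Then*

*(a)* $\displaystyle\sum_{A\in\mathcal M}\binom{n}{|A_1|,\dots,|A_p|}^{-1}\le r^{p-1}$;

*(b) $|\mathcal M|$ is at most the sum of the $r^{p-1}$ largest coefficients $N(a)$.*

In (b) there is one coefficient for each shape, and the sequence of coefficients is padded with zeros if necessary.

For $r=1$, with the condition imposed on all $p$ parts, (b) is due to Meshalkin [12] and (a) to Hochberg and Hirsch [8]. For $p=2$, (b) is due to Erdős [4] and (a) to Rota and Harper [13].

I know of two routes to the full theorem.

1. **Induction.** Beck and Zaslavsky [2] prove the Rota–Harper inequality by counting maximal chains. They obtain (a) by induction on $p$, using auxiliary families on smaller ground sets. They then deduce (b) by repeatedly replacing terms of the sum in (a). Huang, Liang, Ma and Wang [9] use the same induction in their 2025 generalization, and deduce (b) from an optimization lemma.

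2. **Chain counting.** Beck, Wang and Zaslavsky [1, Corollary 4.1] count the maximal chains that separate a composition. By iterated pigeonholing, they show that one chain separates at most $r^{p-1}$ members of $\mathcal M$. This gives (a). They then deduce (b) from the Harper–Klain–Rota optimization lemma ([1, Lemma 3.1], [10, Lemma 3.1.3]).

### What is new

Section 2 proves all of Theorem 1 without the Rota–Harper inequality, the induction over auxiliary families, or any factorial computation. Most importantly, **it needs no argument leading from (a) to (b)**, a step that all the proofs above require.

The tools are classical. Averaging over orderings is Lubell's idea [11], used here in the probabilistic form of Frankl [7]. The bound $r^{p-1}$ for a single ordering appears in [1], so for (a) alone our proof is a streamlined form of that count. Using weights in the permutation method is a standard device; see [5, 6]. The contribution here is to record the *set of shapes* that one ordering finds in $\mathcal M$. Both assertions of the theorem then say only that this set is small.

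Sections 3 and 4 give further consequences. They are not needed for Theorem 1. To my knowledge, Theorems 2 and 3 there are new.

## 2. The proof

**Proof of Theorem 1.** List the elements of $S$ in uniformly random order. For each shape $a$, cut the list into consecutive blocks of sizes $a_1,\dots,a_p$. Let $T$ be the set of shapes for which the resulting composition lies in $\mathcal M$.

*For every list, $|T|\le r^{p-1}$.* Indeed, choose the blocks from left to right. Once the earlier blocks are chosen, the candidates for block $k<p$ all start at the same place. They form a chain, so at most $r$ of them lie in $\mathcal M_k$. The last block is whatever remains.

By symmetry, the cut of shape $a$ is equally likely to be any of the $N(a)$ compositions of that shape. So if $\mathcal M$ has $m(a)$ members of shape $a$, then $\Pr(a\in T)=m(a)/N(a)$. Hence
$$\sum_a\frac{m(a)}{N(a)}=\mathbb E\,|T|,\qquad\qquad |\mathcal M|=\mathbb E\sum_{a\in T}N(a). \tag{1}$$
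Since $T$ always consists of at most $r^{p-1}$ shapes, the first identity gives (a) and the second gives (b). ∎

**Why the optimization step disappears.** Inequality (a) says that the fractions $m(a)/N(a)\in[0,1]$ have sum at most $r^{p-1}$. To get (b) from this, the earlier proofs must show that a fractional selection of shapes cannot beat the best selection of whole shapes. A single list, however, yields exactly one composition of each shape, so each shape is simply in $T$ or not. We take the maximum before averaging. All we then need is that a sum of at most $r^{p-1}$ of the coefficients is at most the sum of the $r^{p-1}$ largest.

## 3. Variations on the same proof

**Different chain lengths.** If $\mathcal M_k$ is $r_k$-chain-free for each $k<p$, the proof gives (a) and (b) with $r_1\cdots r_{p-1}$ in place of $r^{p-1}$. This recovers [9, Theorem 3.1].

**Subspaces.** Replace compositions by decompositions $\mathbb F_q^n=A_1\oplus\dots\oplus A_p$, and sizes by dimensions. Take a uniformly random ordered basis, cut it into consecutive blocks, and take their spans. The candidates for the next span again form a chain. The symmetry step holds because $GL_n(q)$ is transitive on the decompositions of each shape. Thus Theorem 1 holds with the multinomial coefficient replaced by the number of decompositions of shape $a$, namely
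$$|GL_n(q)|\Big/\prod_k|GL_{a_k}(q)|.$$
This is the main theorem of [3]. Its proof there uses the projective Rota–Harper theorem, a count of complements, an induction and the optimization lemma.

**Three parts.** Cutting from both ends of the list gives an exact answer.

**Theorem 2.** *Let $p=3$. The largest size of a family in which $\mathcal M_1$ is $r_1$-chain-free and $\mathcal M_2$ is $r_2$-chain-free is*
$$\max_{I,J}\ \sum_{\substack{i\in I,\ j\in J\\ i+j\le n}}\binom{n}{i,\,j,\,n-i-j},$$
*where $I,J\subseteq\{0,\dots,n\}$, $|I|\le r_1$ and $|J|\le r_2$.*

**Proof.** Cut $A_1$ from the left end of the list and $A_2$ from the right end, leaving $A_3$ in the middle. The identities (1) still hold. For a given list, let $I$ be the set of sizes of initial segments in $\mathcal M_1$, and $J$ the set of sizes of final segments in $\mathcal M_2$. Then $|I|\le r_1$ and $|J|\le r_2$, and each $a\in T$ has $a_1\in I$ and $a_2\in J$. So (1) gives the upper bound. For an optimal pair $I,J$, it is attained by all compositions with $|A_1|\in I$ and $|A_2|\in J$. ∎

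For $n=4$, $r_1=1$ and $r_2=3$, the formula gives $28$. This agrees with the value found by computer enumeration in [9, Section 3].

## 4. When the bounds are attained

Beck and Zaslavsky end [2] by remarking that for $r>1$ and $p>2$ the bounds "are only sometimes attainable, but proving this is complicated." Section 5 of [1] gives sufficient conditions for non-attainment in (b) and examines $r\le5$, leaving some cases undecided. The identities (1) lead to a complete answer.

**Theorem 3.** *Fix $n\ge0$, $r\ge1$ and $p\ge2$, and consider the families that satisfy the hypothesis of Theorem 1.*

*(i) Some family attains (a) if and only if $n\ge(p-1)(r-1)$.*

*(ii) Some family attains (b) if and only if $r=1$, or $p=2$, or $r>n$, or $(p,r)=(3,2)$.*

We use the left-to-right cuts of Section 2. If $|T|=r^{p-1}$ for some list, then every step of the count for that list has exactly $r$ choices that extend to members of $T$. In particular, the shapes in $T$ have exactly $r$ different first entries, and each occurs $r^{p-2}$ times.

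### Proof of (i)

By (1), equality in (a) forces $|T|=r^{p-1}$ for every list. Taking the largest of the $r$ choices at each step gives a shape with $a_k\ge r-1$ for all $k<p$. Thus $n\ge(p-1)(r-1)$.

Conversely, if this inequality holds, take all compositions with $|A_k|\le r-1$ for all $k<p$. They have $r^{p-1}$ shapes, and each shape contributes $1$ to the sum in (a). ∎

### Proof of (ii)

**Smoothing.** If $a_i\ge a_j+2$, moving one unit from $a_i$ to $a_j$ multiplies $N(a)$ by $a_i/(a_j+1)>1$. Call this a *smoothing move*.

For $0\le j\le n$, let $L(j)$ be the largest coefficient of a shape having an entry $j$. The position of that entry does not matter. In a shape attaining $L(j)$, the other entries differ pairwise by at most one, since otherwise we could smooth them.

If $j+1\le n/p$, a shape with an entry $j$ has another entry at least $j+2$, so smoothing gives $L(j+1)>L(j)$. Similarly, $L(j-1)>L(j)$ if $j-1\ge n/p$. Thus $L$ increases strictly up to $\lfloor n/p\rfloor$ and decreases strictly from $\lceil n/p\rceil$ on. Consequently,
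$$L(j)>\min\{L(i),L(k)\}\qquad\text{whenever } i<j<k. \tag{2}$$

**Sufficiency.** If $r>n$, take all compositions. Otherwise, if $r=1$ or $p=2$, take all compositions of $r^{p-1}$ shapes with the largest coefficients.

It remains to treat $(p,r)=(3,2)$ with $n\ge2$. Repeated smoothing takes every shape to a balanced one, whose entries differ by at most one. The balanced shapes therefore have the largest coefficient. The next largest value occurs at a shape one move away from a balanced shape.

- Let $n=3t$. The balanced shape is $(t,t,t)$. The shapes one move away are the rearrangements of $(t+1,t,t-1)$. Take all compositions with $|A_1|\in\{t,t+1\}$ and $|A_2|\in\{t-1,t\}$.

- Let $n=3t+\varepsilon$ with $\varepsilon=\pm1$. The balanced shapes are the three rearrangements of $(t,t,t+\varepsilon)$. A shape one move away is a rearrangement of $(t+\varepsilon,t+\varepsilon,t-\varepsilon)$ or of $(t+2\varepsilon,t,t-\varepsilon)$. The latter smooths to the former, so has a smaller coefficient. Take all compositions with $|A_1|,|A_2|\in\{t,t+\varepsilon\}$.

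In each case $t\ge1$, and the four shapes used have the four largest coefficients.

**Necessity.** Let $p\ge3$, $2\le r\le n$ and $(p,r)\ne(3,2)$. Suppose that $\mathcal M$ attains (b).

By (1), the sum $\sum_{a\in T}N(a)$ equals the bound for every list. The set $T$ cannot contain all shapes, since its members have at most $r\le n$ different first entries. As all coefficients are positive, $T$ consists of exactly $r^{p-1}$ shapes with the largest coefficients. If $\mu$ is the $r^{p-1}$-th largest coefficient, then for every list
$$\{a:N(a)>\mu\}\subseteq T\subseteq\{a:N(a)\ge\mu\}. \tag{3}$$
In particular, $\mathcal M$ contains every composition whose shape has coefficient greater than $\mu$.

Now fix a list, and let $I$ be the set of the $r$ first entries of shapes in $T$.

*Step 1: $I=\{j:L(j)>\mu\}$.* By (3), $L(j)>\mu$ implies $j\in I$, and $j\in I$ implies $L(j)\ge\mu$.

Suppose that $j\in I$ and $L(j)=\mu$. Then all $r^{p-2}$ shapes in $T$ that begin with $j$ attain $L(j)$, so their other entries differ pairwise by at most one. There are only $\binom{p-1}{s}$ such shapes, where $s$ is the remainder of $n-j$ modulo $p-1$. For $p=3$ this number is at most $2<r$. For $p\ge4$ it is less than $2^{p-2}\le r^{p-2}$. Both cases are contradictions, which proves the claim.

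By (2), $I$ is therefore an interval $\{u,\dots,v\}$, where $v=u+r-1$.

*Step 2: the vectors $(a_1,\dots,a_{p-1})$ with $a\in T$ fill $I^{p-1}$.* Let $k<p$. By Step 1 and the sentence after (3), $\mathcal M_k$ contains every subset of $S$ whose size is in $I$. It contains no set of another size, since that set would lie in a chain of $r+1$ members of $\mathcal M_k$. So all these vectors lie in $I^{p-1}$. There are $r^{p-1}$ of them, so they fill it.

*Step 3: the last entry.* By Step 2, the last entries of the shapes in $T$ fill an interval of
$$(p-1)(r-1)+1=r+(p-2)(r-1)\ge r+2$$
integers. Each such entry $j$ has $L(j)\ge\mu$. By (2) and Step 1, it lies in $\{u-1,\dots,v+1\}$, which has only $r+2$ elements. Hence $(p-2)(r-1)=2$, and $T$ contains both
$$(u,\dots,u,v+1)\qquad\text{and}\qquad(v,\dots,v,u-1).$$
Neither $v+1$ nor $u-1$ is in $I$, so both shapes have coefficient exactly $\mu$. Equating their coefficients gives
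$$(v!/u!)^{p-2}=u(v+1).$$
For $(p,r)=(4,2)$ this reads $(u+1)^2=u(u+2)$. For $(p,r)=(3,3)$ it reads $(u+1)(u+2)=u(u+3)$. Both are false. ∎

**Remark.** The last proposition in the arXiv version of [1] includes $(p,r)=(3,2)$ with $3\nmid n$ among the unattainable cases. The argument there applies the chain condition to the last part as well, which Theorem 1 does not assume. For example, when $n=4$, the compositions with $|A_1|,|A_2|\in\{1,2\}$ satisfy the hypothesis of Theorem 1. They number $12+12+12+6=42$, which is exactly the bound in (b).

## References

1. M. Beck, X. Wang and T. Zaslavsky, A unifying generalization of Sperner's theorem, in *More Sets, Graphs and Numbers*, Bolyai Soc. Math. Stud. 15, Springer, 2006. Numbering follows arXiv:math/0112067.
2. M. Beck and T. Zaslavsky, A shorter, simpler, stronger proof of the Meshalkin–Hochberg–Hirsch bounds on componentwise antichains, *J. Combin. Theory Ser. A* 100 (2002), 196–199.
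3. M. Beck and T. Zaslavsky, A Meshalkin theorem for projective geometries, *J. Combin. Theory Ser. A* 102 (2003), 433–441.
4. P. Erdős, On a lemma of Littlewood and Offord, *Bull. Amer. Math. Soc.* 51 (1945), 898–902.
5. P. L. Erdős, P. Frankl and G. O. H. Katona, Extremal hypergraph problems and convex hulls, *Combinatorica* 5 (1985), 11–26.
6. P. L. Erdős, Z. Füredi and G. O. H. Katona, Two-part and $k$-Sperner families: new proofs using permutations, *SIAM J. Discrete Math.* 19 (2005), 489–500.
7. P. Frankl, A probabilistic proof for the LYM-inequality, *Discrete Math.* 43 (1983), 325.
8. M. Hochberg and W. M. Hirsch, Sperner families, s-systems, and a theorem of Meshalkin, *Ann. New York Acad. Sci.* 175 (1970), 224–237.
9. Z. Huang, W. Liang, Y. Ma and S. Wang, Several new generalizations of LYM inequality, arXiv:2509.21024 (2025).
10. D. A. Klain and G.-C. Rota, *Introduction to Geometric Probability*, Cambridge University Press, 1997.
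11. D. Lubell, A short proof of Sperner's lemma, *J. Combin. Theory* 1 (1966), 299.
12. L. D. Meshalkin, Generalization of Sperner's theorem on the number of subsets of a finite set, *Theory Probab. Appl.* 8 (1963), 203–204.
13. G.-C. Rota and L. H. Harper, Matching theory, an introduction, in *Advances in Probability and Related Topics*, Vol. 1, Dekker, 1971, 169–215.
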